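\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Zero percolation threshold beyond self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that bond percolation in an arbitrary network of $N$ nodes is controlled by a system of minimum-cut inequalities with one unknown per node. Its largest solution bounds from above the probability that a node is connected to a given root. Half of it is a lower bound once the occupation parameter is multiplied by a factor of order at most $\ln N$. This factor is optimal in general, and it becomes independent of $N$ under an explicit integral condition. We obtain a necessary and sufficient structural condition for a zero threshold with uniform power-law bounds, together with the exact exponent of the giant component. Self-similarity, tree structure and expansion are not assumed. We also disprove the conjecture that self-similar networks form three percolation universality classes determined by the average degree of their nested subgraphs.
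\end{abstract}

\maketitle

Many networks keep a giant connected component however large a fraction of their links is removed at random. The standard example is a random scale-free graph with degree exponent $2<\gamma<3$~\cite{Cohen}. Serrano, Krioukov and Bogu\~n\'a~\cite{SKB} traced this zero percolation threshold to self-similarity: the ensemble reproduces itself on nested subgraphs whose average degree grows with depth. Their argument presupposes that a large enough average degree produces a giant component, and it has no converse. They conjectured that self-similar networks form three universality classes, according to whether the average degree increases, stays constant, or decreases along the hierarchy.

Exact criteria are known for trees~\cite{Lyons}, inhomogeneous random graphs~\cite{BJR}, and several spatial ensembles~\cite{spatial}. For arbitrary networks, the published structural bounds are mostly one-sided. Eigenvalues bound the threshold from below~\cite{spectral}. The leading adjacency eigenvalue marks the appearance of clusters as large as that eigenvalue, which need not be giant~\cite{CMW}. In the other direction, a network stays connected at occupation probability $p$ if all its cuts exceed a multiple of $p^{-1}\ln N$~\cite{Karger}. Hartarsky, Severo and Teixeira~\cite{HST} obtain a giant component without the logarithm if the boundaries of node sets grow fast enough with their size. Both results require all degrees to be at least of order $1/p$. In a sparse network they thus need a dense core, and some robust networks have none. Finally, expectation thresholds locate the threshold of any increasing event within a logarithm~\cite{PP}, and connection probabilities in a given graph can be estimated by a randomized algorithm~\cite{FFG}. Neither fact gives a structural criterion at fixed $p$ as $N\to\infty$.

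In this Letter we bound connection probabilities from both sides, in every network, by the solution of one deterministic problem. The idea is to multiply the capacity of each link by unknown values at its two ends, and to determine these values self-consistently from minimum cuts. Hubs joined directly and hubs joined through low-degree nodes are then treated alike. The result yields a criterion for a zero threshold, the size of the giant component, and a replacement for the average degree in the theorem of Ref.~\cite{SKB}.

A network consists of $N\ge2$ nodes with symmetric weights $w_{yz}\ge0$ and degrees $k_y=\sum_zw_{yz}$. We take it connected and fix a root $o$. At occupation parameter $p$, links are open independently with probabilities $1-e^{-pw_{yz}}$. For a given graph, $w$ is the adjacency matrix. For a hidden-variable ensemble, $w$ is the matrix of connection probabilities. In either case, for $p\le1/2$, ordinary bond percolation with probability $p$ lies between our models at $p$ and $2p$.

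Let $\theta_x(p)$ be the probability that $x$ is connected to $o$, and let $g(p)=N^{-1}\sum_x\theta_x(p)$. A sequence of networks has zero threshold if $\liminf_Ng(p)>0$ for all $p>0$. With the best choice of root this is the usual notion, because the largest cluster size $S_1$ satisfies $(\langle S_1\rangle/N)^2\le\max_og\le\langle S_1\rangle/N$. We define $\beta$ by $g(p)=p^{\beta+o(1)}$, taking $N\to\infty$ and then $p\to0$. Below, $c$ and $C$ denote positive constants independent of $N$ and $p$.

Call a function $h$ on the nodes, with $0\le h\le1$ and $h_o=1$, \emph{$p$-admissible} if
\begin{equation}\label{adm}
p\sum_{y\in A,\;z\notin A}w_{yz}h_yh_z\;\ge\;h_x^2
\end{equation}
for every node set $A\not\ni o$ and every $x\in A$. The left side increases with $h$, so the pointwise supremum $H(p)$ of all $p$-admissible functions is itself $p$-admissible. It is nondecreasing in $p$. In the variables $h_x^2$ the constraints are convex, and checking them takes one minimum cut per node. Put $\bar H(p)=N^{-1}\sum_xH_x(p)$ and
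\begin{equation}\label{L}
L(p)=\min\Big\{\ln 5N,\;\ln\frac{2}{\min_yH_y(p)}\Big\}.
\end{equation}

{\bf Theorem:} \emph{In every network, for every node $x$ and every $p>0$,}
\begin{equation}\label{main}
\theta_x(p)\le H_x(p)\le2\,\theta_x(q),\quad q=16\int_0^pL(u)\,du.
\end{equation}

In particular $q\le16\,p\ln5N$ always. This order cannot be improved. On a ring with unit weights, $H\equiv1$ at $p=1/2$, while $g(q)\le2e^q/N$. We will apply the theorem to three kinds of self-similar networks.

{\bf Ranked ensembles:} The nodes are $1,\dots,N$, the root is node $1$, and
\begin{equation}\label{ranked}
w_{ij}=N^{-1}(i/N)^{-a}(j/N)^{-b},\qquad i<j,
\end{equation}
with $0\le a<1$ and $0\le b<2-a$. This is a nonspatial form of the kernel in Ref.~\cite{GLMo}. Keeping the first $N_T$ nodes reproduces the ensemble with all weights multiplied by $(N/N_T)^\eta$, where $\eta=a+b-1$. The sign of $\eta$ thus selects one of the three conjectured classes. The choice $a=b=1/(\gamma-1)$ corresponds to type I of Ref.~\cite{SKB}. The choice $a=0$, $b=1+1/(\gamma-1)$ is the independent-link version of its type III.

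{\bf Geometric ensembles:} These are the clustered type II networks of Ref.~\cite{SKB}. Nodes have independent uniform positions on a circle of length proportional to $N$, and independent hidden variables $\kappa$ with density proportional to $\kappa^{-\gamma}$, where $2<\gamma<3$. We use only that nodes at distance at most $c\kappa\kappa'$ are linked with probability at least $c$.

{\bf Ring hierarchies:} For $j=0,\dots,n$, ring $j$ has $N_08^{-j}$ nodes and links of weight $2^j$. Each node of ring $j<n$ is joined with weight $\exp(-2^j)$ to a parent in ring $j+1$, and each parent has eight children. The root lies on ring $n$, where $n$ is the largest integer with $2^n\le\frac14\ln N$. If every $2^j$ is multiplied by a parameter, deleting ring $0$ doubles that parameter. The hierarchy is therefore self-similar in the thermodynamic limit, with growing average degree.

The proof of the theorem has four steps. The first gives the left inequality in Eq.~(\ref{main}). The others give the right one by way of the Ising model.

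{\bf Step 1:} We show that $\theta(p)$ is $p$-admissible, using the first-exit argument of Hammersley~\cite{Hammersley}. Let $x\in A\not\ni o$, and let $P_{xy}$ be the probability that $x$ and $y$ are connected. An open path from $x$ to $o$ first leaves $A$ through some link $yz$. The van den Berg--Kesten inequality~\cite{BK} gives
\begin{equation}
\theta_x\le\sum_{y\in A,\;z\notin A}P_{xy}\,pw_{yz}\,\theta_z .
\end{equation}
The Harris inequality~\cite{BK} gives $P_{xy}\theta_x\le\theta_y$. Multiplying by $\theta_x$ yields Eq.~(\ref{adm}) for $h=\theta$. Hence $\theta\le H$.

{\bf Step 2:} Consider spins $\sigma_y=\pm1$ with Gibbs weight $\exp(\sum K_{yz}\sigma_y\sigma_z)$, where the sum is over pairs and $K_{yz}\ge0$. Write $S_{xy}=\langle\sigma_x\sigma_y\rangle$ and $m_x=S_{xo}$, and write $m_x[J]$ when $K=Jw$. We use three classical facts.

(i) Averages of products of spins are nonnegative and nondecreasing in $K$, and $m_x\ge S_{xy}m_y$~\cite{Griffiths}.

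(ii) If $\varepsilon b_y$ with $b_y\ge0$ is added to each $K_{yo}$, then $m_x$ is concave in $\varepsilon\ge0$. This is the Griffiths--Hurst--Sherman inequality with $\sigma_o$ fixed to $+1$~\cite{GHS}.

(iii) The random-cluster representation and its comparison inequalities give $\theta_x(J)\le m_x[J]\le\theta_x(2J)$~\cite{Grimmett}.

We also need the following form of Ginibre's inequality~\cite{Ginibre}:
\begin{equation}\label{gin}
\frac{\partial m_x}{\partial K_{yz}}\ge\big|S_{xy}m_z-S_{xz}m_y\big| .
\end{equation}
To verify it, take an independent copy $\sigma'$ and set $\tau=\sigma\sigma'$. Given $\tau$, the spins $\sigma$ have nonnegative couplings $K_{yz}(1+\tau_y\tau_z)$. By (i),
\[
\big\langle\sigma_x\sigma_o\sigma_y\sigma_z(1-\tau_x\tau_o)(1-\tau_y\tau_z)(1\pm\tau_x\tau_y)\big\rangle\ge0 .
\]
Expanded, the left side equals $2\,\partial m_x/\partial K_{yz}\pm2(S_{xy}m_z-S_{xz}m_y)$, which proves Eq.~(\ref{gin}).

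Now let $h$ be $p$-admissible, suppose that all $m_y>0$, and define
\[
t=\min_{y:\,h_y>0}\frac{m_y}{h_y}\le1 .
\]
Let $x\ne o$ attain the minimum, and put $f_y=S_{xy}/m_y$. Then $f_x=1/m_x$ and $f_o=m_x$. For $m_x<\lambda<1/m_x$, the level set $A_\lambda=\{y:f_y>\lambda\}$ therefore contains $x$ but not $o$. The right side of Eq.~(\ref{gin}) is $m_ym_z|f_y-f_z|$, and $|f_y-f_z|$ is the measure of the set of $\lambda$ for which $A_\lambda$ separates $y$ from $z$. Using $m\ge th$ and Eq.~(\ref{adm}), we find
\begin{align}
p\sum_{\{y,z\}}w_{yz}\frac{\partial m_x}{\partial K_{yz}}
&\ge\int_{m_x}^{1/m_x}\!d\lambda\;p\!\!\sum_{y\in A_\lambda,\,z\notin A_\lambda}\!\!w_{yz}m_ym_z\nonumber\\
&\ge(m_x^{-1}-m_x)\,t^2h_x^2\nonumber\\
&\ge h_x\,t(1-t^2).\label{key}
\end{align}
The last line uses $m_x=th_x\le t$. If $o$ attains the minimum, then $t=1$, and the final bound holds for $x=o$ with both sides zero.

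Take $K=(J+sp)w$ with $J>0$. The function $t(s)$ is a minimum of finitely many smooth functions, so its right derivative is the smallest derivative among the minimizers. Thus $t'\ge t(1-t^2)$, and $t/\sqrt{1-t^2}$ grows at least as $e^s$. For any $\ell\ge0$ we conclude that
\begin{equation}\label{boost}
m[J]\ge e^{-\ell}h\quad\Longrightarrow\quad m[J+\ell p]\ge h/2 .
\end{equation}

{\bf Step 3:} To obtain a bound with no initial assumption, we introduce a field and trade it for coupling strength, a device familiar from Ref.~\cite{ABF}. Take $K=spw$ and add $\varepsilon h_y$ to each $K_{yo}$, where $\varepsilon=e^{-s/2}$. At $s=0$,
\[
m_y=\tanh h_y\ge h_y\tanh1\ge h_y/\sqrt2
\]
for $y\ne o$. By (ii), $\varepsilon\,\partial m_x/\partial\varepsilon\le m_x$. Together with Eq.~(\ref{key}), this gives for $s>0$
\[
t'\ge t(1-t^2)-t/2=t\,(1/2-t^2).
\]
Hence $t\ge1/\sqrt2$ for all $s$.

Stop at $s=2\ln5N$, where $\varepsilon=1/(5N)$, and lower the field to zero at fixed $s$. Let $m^*$ and $S^*$ denote the values before lowering it. By (i), throughout this process
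\[
\frac{\partial m_x}{\partial\varepsilon}\le\sum_yh_yS^*_{xy}\le\sum_{y:\,h_y>0}h_y\frac{m^*_x}{m^*_y}\le\sqrt2\,Nm^*_x .
\]
The final value of $m_x$ is thus at least $(1-\sqrt2/5)\,h_x/\sqrt2\ge h_x/2$. For every $p$-admissible $h$ we have shown that
\begin{equation}\label{seed}
m[2p\ln5N]\ge h/2 .
\end{equation}

{\bf Step 4:} The solution at a smaller occupation parameter now provides the initial bound for the solution at a larger one. Let $p_j=2^{-j}p$. The choice $A=\{x\}$ in Eq.~(\ref{adm}) gives
\begin{equation}\label{single}
H_x(u)\le u\sum_yw_{xy}H_y(u),\qquad x\ne o,
\end{equation}
so $L(u)=\ln5N$ for small $u$. Let $r\ge0$ be the first index with $L(p_{r+1})=\ln5N$. By Eq.~(\ref{seed}), $m[J_r]\ge H(p_r)/2$ for $J_r=2p_rL(p_{r+1})$.

Suppose that $j<r$ and $m[J_{j+1}]\ge H(p_{j+1})/2$. By Eq.~(\ref{L}), every $m_y[J_{j+1}]$ is then at least $e^{-L(p_{j+1})}$. Equation~(\ref{boost}) with $h=H(p_j)$ gives $m[J_j]\ge H(p_j)/2$ for $J_j=J_{j+1}+p_jL(p_{j+1})$. Descending to $j=0$, we obtain $m[J_0]\ge H(p)/2$. Since $L$ is nonincreasing and $p_j=4(p_{j+1}-p_{j+2})$,
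\[
J_0\le2\sum_{j\ge0}p_jL(p_{j+1})\le8\int_0^pL(u)\,du .
\]
Fact (iii) completes the proof of the theorem.

We turn to the threshold and the giant component. Call a sequence of networks \emph{uniformly robust} if there are $B,c>0$ such that, for all large $N$,
\begin{equation}\label{robust}
\min_x\theta_x(p)\ge c\,p^B\quad\text{for }N^{-c}\le p\le1 .
\end{equation}
This says that the threshold is zero, with power-law bounds that persist down to a power of the system size.

{\bf Corollary 1:} \emph{A sequence of networks is uniformly robust if and only if Eq.~(\ref{robust}) holds, for some $B$ and $c$, with $H$ in place of $\theta$. In that case, for $p\le1$,}
\begin{equation}\label{size}
\tfrac12H_x\Big(\frac{c\,p}{\ln(e/p)}\Big)\le\theta_x(p)\le H_x(p),
\end{equation}
\emph{so that $g(p)$ and $\bar H(p)$ have the same exponent $\beta$.}

Necessity follows from $\theta\le H$. Conversely, the bound on $H$ gives $L(u)\le C\ln(e/u)$ for $N^{-c}\le u\le1$. For $u<N^{-c}$ the same estimate follows from $L\le\ln5N$. Thus $q\le Cp\ln(e/p)$ in Eq.~(\ref{main}), which implies Eq.~(\ref{size}). As $1/\ln(e/p)\ge p$, Eq.~(\ref{robust}) follows with new constants.

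The same reasoning works well beyond power laws.

{\bf Corollary 2:} \emph{A zero threshold requires $\liminf_N\bar H(p)>0$ for every $p>0$. The threshold is zero if $\sup_NL(p)$ is integrable at $p=0$.}

The first claim is again $\theta\le H$. For the second, integrability makes $q\to0$ uniformly in $N$ as $p\to0$. It also makes $\sup_NL(p)$ finite, so that $\min_xH_x(p)$ stays bounded below as $N\to\infty$. Since adding nodes and links only helps, it is enough to check the condition on a subnetwork of linear size. This allows exceptional nodes to be discarded.

Admissible functions are often supplied by a simple \emph{ordering rule}. Let $T\ni o$ induce a subnetwork in which every cut has weight at least $1/p$, and set $h=1$ on $T$. List the other nodes after $T$ so that $h$ never increases, and suppose that each of them satisfies
\begin{equation}\label{order}
h_y\le p\sum_{z\text{ before }y}w_{yz}h_z .
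\end{equation}
Then $h$ is $p$-admissible. Indeed, if $A$ meets $T$, the links inside $T$ contribute at least $1$ to Eq.~(\ref{adm}). Otherwise the first node $y$ of $A$ contributes at least $h_y^2\ge h_x^2$.

This rule identifies what should replace the average degree. Say that a node is one \emph{step} from a set if its links to the set have total weight at least $1$. Repeatedly adding all such nodes to the set defines the number of steps, which in an unweighted graph is the usual distance.

{\bf Corollary 3:} \emph{Let $T_1\supset\dots\supset T_n\ni o$, with $n\ge c\ln N$. Suppose that every cut of $T_j$ has weight at least $c\,2^{\eta j}$, and that every node is within $C2^{\alpha j}$ steps of $T_j$, where $0\le\alpha<\eta$. Then the threshold is zero.}

For $p\le1$, take the least $j$ with $c\,2^{\eta j}\ge1/p$, and put $h=p^i$ on the nodes $i$ steps from $T_j$. The ordering rule gives $L(p)\le Cp^{-\alpha/\eta}\ln(e/p)$. If there is no such $j$, then $p$ is below a constant times a negative power of $N$, and $L\le\ln5N$ gives the same bound. Corollary 2 now applies.

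We next evaluate the three ensembles, beginning with the ranked ones. Put $b_*=\max\{b,1/2\}$. We claim that for $a+b_*>1$ they are uniformly robust, with
\begin{equation}\label{beta}
\beta=\frac{\min\{b_*,1\}}{a+b_*-1}.
\end{equation}
In what follows $N^{-c}\le p\le1$, so that the integers $n$ and $n'$ are large.

Suppose first that $b>1/2$, so that $\eta>0$. Let $T$ consist of the first $n=\lfloor N(p/2)^{1/\eta}\rfloor$ nodes, and put $\xi=n/N$. Every cut of $T$ has weight at least $(n-1)N^{-1}\xi^{-a-b}\ge1/p$. For $j>n$ we have $p\sum_{i\le n}w_{ij}\ge p\,\xi^{-\eta}(n/j)^b\ge(n/j)^b$. The ordering rule gives $H_j\ge\min\{1,(n/j)^b\}$.

For the reverse bound, let $\psi_j=\min\{1,(n'/j)^b\}$. Bounding sums by integrals, we find for $j>n'$
\[
\sum_iw_{ij}\psi_i\le\Big(\frac1{1-a}+\frac1\eta+\frac1{2b-1}\Big)\Big(\frac{n'}N\Big)^{-\eta}\psi_j .
\]
Choose $n'=\lceil N(Cp)^{1/\eta}\rceil$ with $C$ so large that the right side is at most $\psi_j/(2p)$. If $\max_jH_j/\psi_j$ exceeded $1$, it would be attained at some $j>n'$, contradicting Eq.~(\ref{single}). Hence $H\le\psi$. The two bounds give $\bar H(p)=p^{\min\{b,1\}/\eta+o(1)}$.

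Suppose now that $b\le1/2<a$. The weights increase with $b$, so letting $b\downarrow1/2$ in the preceding bound gives $\bar H(p)\le p^{1/(2a-1)+o(1)}$. For the lower bound, take $n=\lfloor N(p^2/2)^{1/(2a-1)}\rfloor$ and $\xi=n/N\le1/2$. Call the first $n$ nodes hubs. Set $h=1$ on the hubs and $h=\delta=p\,\xi^{1-a}$ elsewhere. Every link between a hub and another node has weight at least $N^{-1}\xi^{-a}$.

If $A$ contains a hub, each of the $N-n$ other nodes is separated either from that hub or from $o$. The left side of Eq.~(\ref{adm}) is then at least $p^2\xi^{1-2a}/2\ge1$. If $A$ contains no hub, any of its nodes contributes at least $p\,\xi^{1-a}\delta=\delta^2$. So $h$ is admissible, and $\delta$ is of order $p^{1/(2a-1)}$. In both cases Corollary 1 proves the claim.

Equation~(\ref{beta}) returns $\beta=1/(3-\gamma)$ for type I. For type III it gives $\beta=\gamma-1$, where Ref.~\cite{SKB} had only $\beta\le\gamma-1$. When $b=0$, the last node of any subnetwork has degree at most $1/(1-a)$ within it. These robust networks therefore have no core to which the results of Refs.~\cite{Karger,HST} apply at small $p$.

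The value $\gamma-1$ is in fact the smallest possible for any network with $N^{-1}\sum_{k_y\ge k}k_y\le Ck^{2-\gamma}$. To see this, merge all nodes of degree at least $1/(2p)$ into the root, and let $W$ be their total degree. There are at most $2pW$ of them. Summing Eq.~(\ref{single}) over the other nodes shows that their values of $H$ add up to at most $2pW$. Without the merged nodes, every node has expected cluster size at most $2$, so the largest cluster has expected size at most $\sqrt{2N}$. Hence $\langle S_1\rangle/N\le Cp^{\gamma-1}+o(1)$.

In the geometric ensembles, assign level $j$ to the nodes with $2^j\le\kappa<2^{j+1}$. Let $n$ be the least integer for which the circle has length at most $c\,4^{n-1}$. For $j\le n$, divide the circle into $4^{n-j}$ equal arcs of level $j$, nested across levels. An arc of level $j$ holds on average $\lambda_j$ nodes of that level, with $\lambda_j$ of order $2^{(3-\gamma)j}$. Any two nodes of levels $j$ or $j+1$ in a common arc of level $j+1$ are joined with weight at least $c$.

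Fix a large constant $j_0$. Keep a node of level $j\in[j_0,n]$ if, for each $i\in(j,n]$, its arc of level $i$ holds at least $\lambda_i/2$ nodes of level $i$. By Chernoff's bound, the expected fraction of nodes kept is bounded away from zero. Each kept node of level $j<n$ has weight at least $c\lambda_{j+1}/2\ge1$ to kept nodes of level $j+1$, and level $n$ is completely connected. Place the root in level $n$, and let $T_j$ contain the kept nodes of levels at least $j$. A cut of $T_j$ either splits level $n$ or has a side that misses it. In the second case it cuts all upward links of a highest node on that side. Its weight is thus at least of order $2^{(3-\gamma)j}$ in both cases. All kept nodes are within $j$ steps of $T_j$, so Corollary 3 gives a zero threshold under bond dilution.

The ring hierarchies show that the integral condition is close to sharp. Let $T_j$ be the union of rings $j,\dots,n$. For large $N$, every cut of $T_j$ has weight at least $2^j$, since a cut either splits a ring or severs two consecutive rings, and the latter costs at least $\sqrt N$. For $2^{-n}\le p\le1$, take the least $j$ with $2^j\ge1/p$. Apply the ordering rule with the value $h^{(i)}=p\exp(-2^i)\,h^{(i+1)}$ on ring $i<j$. This gives $\min_xH_x(p)\ge e^{-C/p}$. For $p<2^{-n}$ we have $\ln5N\le C/p$. Therefore $L(p)\le C/p$ throughout, and $\liminf_N\bar H(p)>0$ for every $p$.

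Nevertheless, there is no giant component at small $p$. Split each self-avoiding path into runs along rings and links between rings. The probabilities of the runs starting at a node of ring $j$ sum to at most $2\exp(p2^j)$. Those of the links leaving ring $j$ at one node sum to at most $9p\exp(-2^{j-1})$. The product is at most $18p$ for $p\le1/2$. Summing over paths, for $p<1/18$ every node has expected cluster size at most $2N^{p/4}/(1-18p)$. Integrability in Corollary 2 thus cannot be weakened to $L(p)=O(1/p)$.

These examples disprove the conjecture of Ref.~\cite{SKB}, because each proposed class contains both zero and positive thresholds. With decreasing average degree, the ranked ensemble with $b=0$ and $a>1/2$ has zero threshold, whereas $a=b=0$ is the classical random graph. With constant average degree, the threshold is zero for $a=1-b>1/2$, but equals $1/4$ for $a=0$, $b=1$~\cite{grown}. The thresholds of these four ensembles can also be deduced from Ref.~\cite{BJR}. With increasing average degree, type I has zero threshold and the ring hierarchy does not.

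To summarize, weighted minimum cuts determine connection probabilities in every network up to a logarithmic change of $p$. They characterize uniform robustness exactly, and then fix the exponent $\beta$. By fact (iii), the same statements hold for spin correlations in the ferromagnetic Ising model, with $p$ the inverse temperature.

The characterization does not cover every way of having a zero threshold. When $\sup_NL$ is not integrable, positivity of $\bar H$ does not decide the question, as the rings show, and isoperimetric information such as that of Ref.~\cite{HST} may be needed. Combining that information with the node values $H$ is a natural next problem.

\end{document}
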